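\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[text={426pt,605pt},centering]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newlist{propenum}{enumerate}{1}
\setlist[propenum]{label=(\roman*)}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\title[Optimal convergence rates for the SIS model]{Optimal Convergence Rates for the Infinite-Dimensional SIS Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a quantitative form of the threshold theorem of Delmas, Dronnier and Zitt for the infinite-dimensional SIS model. For every time, every initial condition and every integrable recovery rate, we determine up to an absolute constant the largest $L^2$ distance to equilibrium that an undirected network can produce. The transmission kernel may be singular and the degrees unbounded, and we prove that uniqueness and the threshold at $R_0=1$ persist in this generality. When the recovery rate is at least $1$, the excess over the equilibrium is at most $1/(1+t)$ in $L^3$; this bound is attained and the exponent $3$ cannot be increased. For directed connected kernels, we obtain the optimal uniform rates under the hypotheses of the original theorem.
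\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In a homogeneous population, the proportion $U$ of individuals carrying an infection that confers no immunity is modelled by:
\[
\dot U=K(1-U)U-\gamma U.
\]
Positive solutions converge to $\max(0,1-1/R_0)$, where $R_0=K/\gamma$. The exponential rate of this convergence vanishes as $R_0$ approaches $1$. At $R_0=1$, the solution started from $1$ is $1/(1+\gamma t)$.

Lajmanovich and Yorke \cite{LY} proved the convergence for finitely many groups. Delmas, Dronnier and Zitt \cite[Theorem~1.5]{DDZ} extended it to an arbitrary space of features, for bounded rates and a transmission kernel with a sufficiently integrable density. Their theorem does not say how long the convergence takes. On a network, one could expect bottlenecks, hubs and nearly critical communities to delay it arbitrarily. This article has three aims:
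\begin{itemize}
\item to show that, up to a constant, no undirected network is slower than the slowest collection of isolated homogeneous groups;
\item to deduce the threshold theorem on undirected networks with no density and no bound on the degrees, which covers graphings and scale-free kernels;
\item to find the optimal rates for the directed kernels of \cite{DDZ}.
\end{itemize}

\subsection{The model}
Let $(\Omega,\mathscr F,\mu)$ be a probability space of features. The recovery rate is a measurable function $\gamma\colon\Omega\to(0,\infty)$. The transmission is given by a non-negative kernel $\kappa$ whose degree $d(x)=\kappa(x,\Omega)$ is finite for each $x$. Let $\Delta$ be the set of measurable functions from $\Omega$ to $[0,1]$. For $f\in\Delta$, set:
\[
Tf(x)=\int_\Omega f(y)\,\kappa(x,\rd y)\quad\text{and}\quad F(f)=(1-f)\,Tf-\gamma f.
\]
The SIS equation of \cite{DDZ} is:
\begin{equation}\label{eq:SIS}
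\partial_t u_t=F(u_t),\qquad u_0\in\Delta.
\end{equation}
A \emph{solution} is a measurable map $u\colon\mathbb R_+\times\Omega\to[0,1]$ such that, for each $x$, the function $t\mapsto u_t(x)$ is locally absolutely continuous and satisfies \eqref{eq:SIS} at almost every time. It is then $\mathcal C^1$ in time. Subsolutions and supersolutions are defined likewise, with $\leq$ and $\geq$. An \emph{equilibrium} is a zero of $F$ in $\Delta$. The iterates of the order-preserving map $f\mapsto Tf/(\gamma+Tf)$ started from $1$ decrease to the \emph{maximal equilibrium} $g^*<1$, which dominates every $f\in\Delta$ with $F(f)\geq0$.

Unless otherwise indicated, the norms $\norm{\cdot}_p$ for $p<\infty$, the scalar product $\langle\cdot,\cdot\rangle$ and the abbreviation a.e.\ refer to $\mu$. The space $\mathscr L^\infty$ of bounded measurable functions carries the supremum norm $\norm{\cdot}_\infty$. A prime denotes a time derivative.

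\subsection{Assumptions and the reproduction number}
Let $\nu(\rd x,\rd y)=\mu(\rd x)\kappa(x,\rd y)$. Each statement specifies which of the following assumptions it uses.

\begin{assum}[Undirected network]\label{A:sym}
The measure $\nu$ is symmetric and $\int\gamma\,\rd\mu<\infty$.
\end{assum}

\begin{assum}[Connectivity]\label{A:conn}
We have $\nu(A\times A^c)>0$ whenever $0<\mu(A)<1$.
\end{assum}

\begin{assum}[The setting of \cite{DDZ}]\label{A:DDZ}
The function $\gamma$ is bounded, $\kappa(x,\rd y)=k(x,y)\mu(\rd y)$, and for some $q>1$:
\[
\sup_{x\in\Omega}\int_\Omega\bigl(k(x,y)/\gamma(y)\bigr)^q\,\mu(\rd y)<\infty.
\]
\end{assum}

\begin{example}[Graph limits]
The measure $\nu$ is symmetric for finite weighted undirected graphs, for graphons and for graphings \cite{Lovasz}, and for any symmetric density $k$ with finite degrees. If $\kappa$ is replaced by $\beta(x)\kappa(x,\rd y)\theta(y)$, with a positive susceptibility $\beta$ and a positive bounded infectiousness $\theta$, then symmetry holds for the measure $(\theta/\beta)\mu$, which we may use as soon as it is finite.
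\end{example}

Under Assumption~\ref{A:DDZ}, the basic reproduction number $R_0$ is the spectral radius of $f\mapsto T(f/\gamma)$ on $\mathscr L^\infty$. Under Assumption~\ref{A:sym}, we set:
\begin{equation}\label{eq:R0}
R_0=\sup\left\{\frac{\langle f,Tf\rangle}{\langle f,\gamma f\rangle}\,\colon\,f\in\Delta,\ 0<\langle f,\gamma f\rangle<\infty\right\}\in[0,\infty].
\end{equation}
The two definitions agree when both apply. Indeed, both are homogeneous in $\kappa$, and both exceed $1$ exactly when $\int g^*\,\rd\mu>0$, by \cite[Section~4]{DDZ} and Theorem~\ref{th:main} below.

\subsection{Long time behavior and speed of convergence}
For $s>0$ and $a\in[0,1]$, define:
\[
\omega(s,a)=\min\left(1,\ \frac{1+\log^+\bigl(1/(as)\bigr)}{s}\right),\qquad\text{with }\omega(s,0)=1.
\]
This function is non-increasing in each variable. Our main result is the following.

\begin{theorem}\label{th:main}
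There is an absolute constant $C$ such that the following properties hold under Assumption~\ref{A:sym}.
\begin{propenum}
\item\label{it:wp} \textbf{(Existence and uniqueness.)} Equation \eqref{eq:SIS} has a solution for every $u_0\in\Delta$. It is unique up to a $\mu$-null set if $u_0>0$ a.e., or if Assumption~\ref{A:conn} holds and $\int u_0\,\rd\mu>0$.
\item\label{it:thr} \textbf{(Threshold.)} If $R_0\leq1$, then $g^*=0$ a.e.\ and every solution tends to $0$ a.e. If $1<R_0\leq\infty$, then $\int g^*\,\rd\mu>0$. Under Assumption~\ref{A:conn}, every solution with $\int u_0\,\rd\mu>0$ tends to $g^*$ a.e., and so every equilibrium equals $0$ a.e.\ or $g^*$ a.e.
\item\label{it:rate} \textbf{(A rate independent of the network.)} Every solution satisfies, for all $t>0$:
\begin{equation}\label{eq:rate}
\norm{u_t-g^*}_2\leq C\,\norm{\omega(\gamma t,u_0)}_2.
\end{equation}
\item\label{it:opt} \textbf{(Optimality.)} For every choice of $(\Omega,\mathscr F,\mu)$, of $\gamma\in L^1(\mu)$, of $u_0\in\Delta$ and of $t>0$, there are a kernel satisfying Assumptions~\ref{A:sym} and~\ref{A:conn} and a solution started from $u_0$ with:
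\[
\norm{u_t-g^*}_2\geq\tfrac1{100}\,\norm{\omega(\gamma t,u_0)}_2.
\]
\end{propenum}
\end{theorem}

The kernel does not appear on the right of \eqref{eq:rate}. In particular, the bound is uniform through the threshold. Two special cases are:
\begin{align}
\norm{u_t-g^*}_2&\leq\frac Ct\,\norm*{\frac{1+\log(1/u_0)}{\gamma}}_2,\notag\\
\norm{u_t-g^*}_2&\leq\frac Ct\qquad\text{if }\gamma\geq1,\ u_0\geq r>0\text{ and }t\geq1/r.\label{eq:transition}
\end{align}

\begin{remark}[Convergence everywhere]
If $\kappa(x,\cdot)\ll\mu$ for all $x$, then the conclusions of \ref{it:wp} and \ref{it:thr} hold at every point. Indeed, $Tu_t(x)$ then depends only on the a.e.\ class of $u_t$, and given this function of time, \eqref{eq:SIS} is a scalar linear equation for $u_t(x)$.
\end{remark}

We have not tried to make $C$ small. For the part of the solution lying above the equilibrium, we obtain the exact constant and the exact range of exponents.

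\begin{theorem}[Sharp decay]\label{th:L3}
Suppose that Assumption~\ref{A:sym} holds and $\gamma\geq\gamma_0>0$. Whatever the value of $R_0$, every solution satisfies, for all $t\geq0$:
\begin{equation}\label{eq:L3}
\norm{(u_t-g^*)^+}_3\leq\frac1{1+\gamma_0t}\cdot
\end{equation}
Equality holds when $u_0=1$ and $d=\gamma=\gamma_0$. For $p>3$, the resulting bound $(1+\gamma_0t)^{-3/p}$ in $L^p(\mu)$ has the best order in $t$ that is valid for all networks.
\end{theorem}

For directed networks no rate is independent of the kernel, see Example~\ref{ex:cycle}. If the constants may depend on the model and on $u_0$, we have the following refinement of \cite[Theorem~1.5]{DDZ}.

\begin{theorem}[Directed networks]\label{th:dir}
Suppose that Assumptions~\ref{A:conn} and~\ref{A:DDZ} hold and $\int u_0\,\rd\mu>0$. As $t\to\infty$, we have:
\[
\norm{\gamma\,(u_t-g^*)}_\infty=\begin{cases}O(1/t)&\text{if }R_0\neq1,\\ o(1/\sqrt t)&\text{if }R_0=1.\end{cases}
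\]
Both rates are optimal in this class: $O(1/t)$ cannot be replaced by $o(1/t)$, and $o(1/\sqrt t)$ cannot be replaced by $O(\varepsilon(t)/\sqrt t)$ for any fixed positive function $\varepsilon$ tending to $0$.
\end{theorem}

We do not treat directed kernels that fail to be connected.

\subsection{Discussion and related results}
An exponential rate is given in \cite[Theorem~4.6]{DDZ} when the spectral bound of $T-\gamma$ is negative. Delmas, Lefki and Zitt \cite{DLZ} removed the connectivity assumption from \cite[Theorem~1.5]{DDZ} and allowed more general incidence rates. They keep bounded rates and an integrability condition, and show that $\gamma u_t$ converges uniformly. Theorem~\ref{th:dir} gives the speed of this convergence in the connected case. Keliger \cite{Keliger} describes the solutions with small initial conditions on a fixed graphon.

The closest quantitative results concern finite undirected graphs with $\gamma=1$. Persoons, Sensi, Prasse and Van Mieghem \cite{PSPV} conjectured that the mean of $u_t$ is at most $1/(1+t)$ when $R_0\leq1$, and a proof appears in \cite{NIMFA}. Theorem~\ref{th:L3} contains this inequality and extends it to the largest possible exponent. The authors of \cite{PSPV} also study, on both sides of the threshold, the time needed for the mean to come within $r$ of its limit when $u_0\geq r$. Their treatment of the growth phase rests on an expansion near $R_0=1$. By \eqref{eq:transition}, this time is $O(1/r)$ uniformly over all graphs and all infection rates, which is the order attained by one critical group. The growth phase is the main difficulty in Theorem~\ref{th:main}.

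The use of symmetry to prove uniqueness of positive steady states is classical, see Brezis and Oswald \cite{BO}. Rossi and Tough \cite{RT} recently determined how far it can replace compactness for the Fisher--KPP equation on unbounded domains.

With unbounded degrees, the solution started from $0$ need not be unique (Example~\ref{ex:zero}). Similar behavior is known for the sublinear heat equation \cite{AE}, and for the limiting equation of SIR epidemics with heavy-tailed degrees \cite[Section~7]{JLW}.

Our proofs combine the following tools.
\begin{description}
\item[Monotonicity] As in \cite{DDZ}, we enclose a solution between two simpler ones. For unbounded rates, we obtain the comparison principle by a time shift and a duality argument.
\item[Branching transforms] The unknowns $(u-g^*)/(1-g^*)$ and $u/g^*$ correspond to the classical decomposition of a branching process into finite and infinite lines of descent \cite[Section~I.12]{AN}. Lemma~\ref{lem:Q} is a version, without compactness, of the herd immunity property proved in \cite{DDZherd}.
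\item[Relative entropy] We combine the Doob transform and the entropy inequality, see \cite[Appendix~1]{KL}, with a time reversal. This shows that a group cannot stay far below equilibrium unless a Lyapunov functional decreases quickly.
\end{description}

\subsection{Structure of the paper}
Section~\ref{sec:model} constructs the solutions and proves their uniqueness. The proof of Theorem~\ref{th:main} is completed in Section~\ref{sec:rate}. Theorems~\ref{th:L3} and~\ref{th:dir} are proved in Sections~\ref{sec:L3} and~\ref{sec:dir}. Section~\ref{sec:ex} collects the counter-examples.

\section{Model analysis with unbounded rates}\label{sec:model}

\subsection{Bounded models and minimal solutions}
We call the model \emph{bounded} if $d$, $\gamma$ and $1/\gamma$ are bounded.

\begin{lemma}[Comparison in bounded models]\label{lem:comp}
Suppose $d$ is bounded. Let $h\colon\Omega\times[0,1]\to\mathbb R$ be bounded, measurable and uniformly Lipschitz in its second variable, with $h(\cdot,1)\leq0\leq h(\cdot,0)$. For each $z_0\in\Delta$, the equation $z'=(1-z)Tz+h(\cdot,z)$ has a unique solution with values in $\Delta$, and it is $\mathcal C^1$ in $\mathscr L^\infty$. A subsolution which starts below a supersolution stays below it.
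\end{lemma}

\begin{proof}
Replace $z$ by $(z\vee0)\wedge1$ in the right-hand side. The new vector field is Lipschitz on $\mathscr L^\infty$, non-negative where $z\leq0$ and non-positive where $z\geq1$. This gives existence. If $z$ is a subsolution and $\bar z$ a supersolution, then $p=(z-\bar z)^+$ satisfies $p'\leq Tp+\mathrm{Lip}(h)\,p$. Gr\"onwall's lemma gives $p=0$ if $p_0=0$.
\end{proof}

An \emph{exhaustion} is an increasing sequence of measurable sets $A_n$ with union $\Omega$, on each of which $d$, $\gamma$ and $1/\gamma$ are bounded. One example is $A_n=\{d+\gamma+1/\gamma\leq n\}$. Restricting $\kappa$, $\gamma$ and $\mu$ to $A_n$ gives a bounded model. Functions on $A_n$ are extended by $0$.

Let $\sigma$ be measurable with $0\leq\sigma\leq\gamma$, and consider the equation $z'=F(z)+\sigma$ with initial condition $z_0$. Let $z^n$ be the solution of its restriction to $A_n$. A supersolution on a larger set restricts to a supersolution on $A_n$. Hence $z^n$ increases with $n$, and lies below every supersolution started above $z_0$. By dominated convergence its limit is a solution, which we call the \emph{minimal solution}. When $\sigma=0$, we denote it by $\phi_t(z_0)$, and we denote $z^n_t$ by $\phi^n_t(z_0)$.

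By Lemma~\ref{lem:comp}, minimal solutions are non-decreasing in $z_0$ and in $\kappa$. Comparing $z^n$ with its time shifts shows that they are non-decreasing in time if $z_0=0$, and non-increasing in time if $z_0=1$.

\subsection{Uniqueness}
We say that $v_0\in\Delta$ is \emph{spreading} if the set $A=\{\sum_{n\geq0}T^nv_0>0\}$ has full measure. This is the case if $v_0>0$ a.e. Since $\kappa(x,A)=0$ for $x\notin A$, it is also the case if Assumption~\ref{A:conn} holds and $\int v_0\,\rd\mu>0$. The next result therefore proves Theorem~\ref{th:main}~\ref{it:wp}.

\begin{proposition}[Comparison on undirected networks]\label{prop:comp}
Suppose that Assumption~\ref{A:sym} holds and $v_0$ is spreading. Then $\phi_t(v_0)>0$ a.e.\ for $t>0$. If $u$ is a subsolution with $u_0\leq v_0$ a.e., then, outside a null set, $u_t\leq\phi_t(v_0)$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Write $v_t=\phi_t(v_0)$ and fix $\tau>0$.

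\emph{Step 1: an increasing trajectory below $v$.} Define the functions:
\[
c=\ee^{-(d+\gamma)\tau},\qquad\theta_t=v_0\,\ee^{-2\gamma t/c},\qquad\sigma=\gamma\theta_\tau.
\]
Let $y$ be the minimal solution of $y'=F(y)+\sigma$ with $y_0=0$. It is non-decreasing in time. Since $\sigma\leq\gamma$, we have $(1-y)'\geq-(d+\gamma)(1-y)$. Thus $y<1$, and $1-y\geq c$ on $[0,\tau]$. The formula:
\[
y_t=\int_0^t\ee^{-\gamma(t-s)}\bigl((1-y_s)Ty_s+\sigma\bigr)\,\rd s
\]
shows by induction on $n$ that $y_t>0$ on $\{T^nv_0>0\}$ for all $t>0$. So $y_t>0$ a.e.

Let $y^n\leq y$ be the approximation of $y$ on $A_n$, and set $\xi=y^n+\theta(1-y^n)$. In the model restricted to $A_n$, we have on $[0,\tau]$:
\[
\xi'=(1-\xi)Ty^n-\gamma\xi+\bigl[\gamma\theta+(1-\theta)\sigma+\theta'(1-y^n)\bigr]\leq F(\xi),
\]
because $\sigma\leq\gamma\theta$ and $\theta'(1-y^n)\leq-2\gamma\theta$. As $\xi_0=v_0$, Lemma~\ref{lem:comp} gives $y^n\leq\xi\leq v$. Hence $y\leq v$ on $[0,\tau]$. Since $\tau$ is arbitrary, this proves the first assertion.

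\emph{Step 2: transferring the excess to $y$.} Let $w=(u-v)^+$. Considering separately the cases $u>v$ and $u\leq v$, we get for almost every time:
\[
w'\leq F(v+w)-F(v)=(1-v-w)Tw-w\,Tv-\gamma w.
\]
The last expression does not decrease when $v$ is replaced by $y$. So, on $[0,\tau]$, the function $p=y+w$ takes values in $[0,1]$ and satisfies $p'\leq F(p)+\sigma$, with $p_0=0$ a.e.

\emph{Step 3: duality.} Fix $\delta>0$, and set $z_t=(p_t-y_{t+\delta})^+$ and $b=1-y_\delta>0$. Since $y$ is non-decreasing, we have:
\[
z\leq b\quad\text{and}\quad z'\leq b\,Tz-\gamma z.
\]
For the same reason, $\psi_s=y_{\delta-s}$ satisfies $\psi'\leq-b\,T\psi+\gamma\psi$ on $[0,\delta]$. In particular, $\int_0^\delta b\,T\psi_s\,\rd s\leq1+\gamma\delta$, which is integrable.

Suppose that $z_t=0$ a.e., as is the case for $t=0$. For $0<r<\delta$ with $t+r\leq\tau$, we get a.e.:
\[
\frac{z_{t+r}\psi_r}{b}\leq\int_0^r\psi_s\,Tz_{t+s}\,\rd s-\int_0^rz_{t+s}\,T\psi_s\,\rd s.
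\]
The second term has a finite $\mu$-integral because $z\leq b$. By symmetry of $\nu$, the first term has the same integral. As $\psi_r>0$ a.e., it follows that $z_{t+r}=0$ a.e. By iteration, $z_t=0$ a.e.\ for all $t\leq\tau$, that is, $w_t\leq y_{t+\delta}-y_t$ a.e. Letting $\delta$ go to $0$ gives $w_t=0$ a.e. By continuity in time, the null set can be chosen independently of $t$.
\end{proof}

\section{The rate of convergence on undirected networks}\label{sec:rate}

Assumption~\ref{A:sym} is in force in this section. In Sections~\ref{sec:lyap} to~\ref{sec:below}, the model is also bounded. There $\mu$ may be any finite measure, since the estimates are homogeneous in $\mu$.

\subsection{A Lyapunov functional}\label{sec:lyap}
Write $g=g^*$ and set:
\[
\Gamma=\frac{\gamma}{1-g}=\gamma+Tg,\qquad Q(f)=\int\Gamma f^2\,\rd\mu-\langle f,Tf\rangle.
\]
The functions $\Gamma$ and $1/(1-g)$ are bounded, and $Tg=\Gamma g$. If $u$ is a solution, then $w=u-g$ satisfies:
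\begin{equation}\label{eq:w}
w'=(1-u)\,Tw-\Gamma w.
\end{equation}

\begin{lemma}\label{lem:Q}
We have $Q(f)\geq0$ for all $f\in\mathscr L^\infty$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $g_\varepsilon$ be the largest fixed point in $\Delta$ of $f\mapsto(Tf+\varepsilon)/(\gamma+Tf+\varepsilon)$. It is positive and satisfies $Tg_\varepsilon/g_\varepsilon\leq\gamma+Tg_\varepsilon+\varepsilon$. As $\varepsilon\downarrow0$, it decreases to an equilibrium which dominates $g$, hence to $g$. Integrating the inequality:
\[
2f(x)f(y)\leq f(x)^2\frac{g_\varepsilon(y)}{g_\varepsilon(x)}+f(y)^2\frac{g_\varepsilon(x)}{g_\varepsilon(y)}
\]
against $\nu$ gives $\langle f,Tf\rangle\leq\int(\gamma+Tg_\varepsilon+\varepsilon)f^2\,\rd\mu$. Let $\varepsilon$ go to $0$.
\end{proof}

For $-g\leq w<1-g$, define:
\[
H(w)=\int_0^w\frac{s}{1-g-s}\,\rd s.
\]
The integrand is increasing in $s$ and its denominator is at most $1$. With $u=g+w$, this gives:
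\begin{equation}\label{eq:H}
\frac{w^2}2\leq H(w)\leq\frac{w^2}{1-u}\cdot
\end{equation}
Suppose that $w$ solves \eqref{eq:w} and $1-u$ is bounded away from $0$. Set $N(t)=\int H(w_t)\,\rd\mu$. Multiplying \eqref{eq:w} by $w/(1-u)$, we obtain:
\begin{equation}\label{eq:diss}
-N'\geq Q(w)+\int\frac{\Gamma u\,w^2}{1-u}\,\rd\mu\geq Q(w)+\int\Gamma u\,H(w)\,\rd\mu.
\end{equation}
This remains true if $w\geq0$ and \eqref{eq:w} only holds with $\leq$.

Fix $u_0\in\Delta$ and write $\omega_t=\omega(\gamma t,u_0)$. For $\lambda\geq1$, the inequality $1+\log\lambda\leq\lambda$ gives $\omega(s,a)\leq\lambda^2\omega(\lambda s,a)$. Thus $t^4\norm{\omega_t}_2^2$ is non-decreasing. Integrating $(t^5N)'$, we see that for any constant $M$:
\begin{equation}\label{eq:ode}
tN'+5N\leq M\norm{\omega_t}_2^2\ \text{ for all }t>0\quad\Longrightarrow\quad N\leq M\norm{\omega_t}_2^2\ \text{ for all }t>0.
\end{equation}

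\subsection{Convergence from above}

\begin{proposition}\label{prop:above}
In a bounded model, we have $\norm{\phi_t(1)-g}_2^2\leq2000\,\norm{\omega_t}_2^2$.
\end{proposition}

\begin{proof}
Set $w_t=(\phi_t(1)-g)/2\geq0$ and $u=g+w$. Since $u_t\leq\phi_t(1)$, Equation \eqref{eq:w} holds with $\leq$. The function $v=w/(1-g)$ is at most $1/2$. Therefore \eqref{eq:diss} applies, $H(w)\leq2v^2$ and $\Gamma u\geq\gamma v$. Where $\gamma tv\geq5$, we have $5H(w)\leq t\,\Gamma uH(w)$. Elsewhere, $H(w)\leq50\min(1,1/(\gamma t))^2\leq50\,\omega_t^2$. Hence $tN'+5N\leq250\norm{\omega_t}_2^2$, and we conclude with \eqref{eq:ode} and \eqref{eq:H}.
\end{proof}

\subsection{Convergence from below}\label{sec:below}

\begin{proposition}\label{prop:below}
There is an absolute constant $C_1$ such that, in a bounded model, we have $\norm{\phi_t(u_0\wedge g)-g}_2\leq C_1\norm{\omega_t}_2$.
\end{proposition}

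The last term of \eqref{eq:diss} gives no information where the solution is much smaller than $g$. We control this region with a Markov process.

Write $v_t=\phi_t(u_0\wedge g)\leq g$. Both $v$ and $g$ vanish outside $D=\{g>0\}$, so we work on $D$ and assume $\mu(D)>0$. Define on $D$:
\[
\rho_t=\frac{v_t}{g},\qquad\ell=\log\frac1{\rho_0}=\log^+\frac g{u_0}\in[0,\infty],\qquad V=\frac{\Gamma g}2>0,
\]
as well as:
\[
j(x,\rd y)=\Bigl(1-\frac{g(x)}2\Bigr)\frac{g(y)}{g(x)}\,\kappa(x,\rd y),\qquad\pi=\frac{g^2}{1-g/2}\,\mu.
\]
The total mass of $j$ is $(1-g/2)\Gamma$, which is bounded. Let $\mathbb P_x$ be the law of the jump process $X$ on $D$ with jump kernel $j$ started from $x$. Its generator is $\mathcal Gf(x)=\int(f(y)-f(x))\,j(x,\rd y)$. The measure $\pi(\rd x)j(x,\rd y)=g(x)g(y)\nu(\rd x,\rd y)$ is symmetric, and:
\begin{equation}\label{eq:dirichlet}
-\int f\,\mathcal Gf\,\rd\pi=Q(gf).
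\end{equation}

\begin{lemma}[Growth along paths]\label{lem:FK}
For $t>0$, let $E_t=\bigl\{\int_0^tV(X_s)\,\rd s\geq\ell(X_t)\bigr\}$. Then $\mathbb P_x(E_t)\leq2\rho_t(x)$ for all $x\in D$.
\end{lemma}

\begin{proof}
The functions $\rho$ and $\rho'$ are bounded. Where $\rho\leq1/2$, we have $1-v\geq1-g/2$. Using $\gamma=(1-g)\Gamma$, we get there:
\[
\rho'\geq\Bigl(1-\frac g2\Bigr)\frac{T(g\rho)}g-\gamma\rho=\mathcal G\rho+V\rho.
\]
Let $\tau=\inf\{s\in[0,t]\,\colon\rho_{t-s}(X_s)>1/2\}$, with $\inf\emptyset=\infty$. By Dynkin's formula, the non-negative process $Y_s=\rho_{t-s}(X_s)\exp\int_0^sV(X_r)\,\rd r$ stopped at $\tau$ is a supermartingale on $[0,t]$. If $\tau\leq t$, then $Y_\tau\geq1/2$ by right-continuity. On $E_t$, we have $Y_t\geq1$. Thus $\rho_t(x)\geq\mathbb E_x[Y_{t\wedge\tau}]\geq\mathbb P_x(E_t)/2$.
\end{proof}

The next lemma compares the integral of $V$ along a path with its final value. Its bound does not depend on how much $V$ varies.

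\begin{lemma}[Time reversal]\label{lem:rev}
Let $\mathbb Q$ be the law of a stationary reversible jump process on $D$ with bounded jump rate. For all $t,\varepsilon>0$, we have:
\[
\mathbb Q\Bigl(\int_0^tV(X_s)\,\rd s<\varepsilon t\,V(X_t)\Bigr)\leq\sqrt{2\varepsilon}.
\]
\end{lemma}

\begin{proof}
Call a time $r\geq t$ exceptional if $\int_{r-t}^{r+t}V(X_s)\,\rd s<2\varepsilon t\,V(X_r)$. An exceptional time $r\in[t,2t]$ satisfies $V(X_r)>(2\varepsilon t)^{-1}\int_t^{2t}V(X_s)\,\rd s$. By Markov's inequality, such times form a set of Lebesgue measure at most $2\varepsilon t$. By stationarity, the time $t$ is then exceptional with probability at most $2\varepsilon$.

Given $X_t$, the integrals of $V(X_s)$ over $[0,t]$ and over $[t,2t]$ are independent, and by reversibility they have the same law. Let $p$ be the conditional probability that the first one is less than $\varepsilon tV(X_t)$. If both are, then $t$ is exceptional. Hence $\mathbb E_{\mathbb Q}[p^2]\leq2\varepsilon$, and the Cauchy--Schwarz inequality gives the result.
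\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:below}]
Set $\delta=1/26$, $\varepsilon=\delta^2/2$ and $\eta=\ee^{-1/\delta}/2$. Let $w=v-g$, and let $N$ be the associated functional. Fix $t>0$ and consider the following subsets of $D$:
\[
S=\{\rho_t\leq\eta\},\qquad B=\{\ell>\varepsilon tV\}\cup\{2\delta\eta\,\gamma gt<1\}.
\]

\emph{Step 1: the set $S$.} For $\xi>0$, let $f=1-\rho_t+\xi$, $Z=\int f^2\,\rd\pi$ and $m=f^2\pi/Z$. The jump kernel $j(x,\rd y)f(y)/f(x)$ has bounded mass and is reversible for $m$. Let $\mathbb Q$ be the law of the corresponding stationary process, and let $\mathbb P=\int\mathbb P_x\,m(\rd x)$. On the time interval $[0,t]$, we have:
\[
\frac{\rd\mathbb Q}{\rd\mathbb P}=\frac{f(X_t)}{f(X_0)}\exp\Bigl(-\int_0^t\frac{\mathcal Gf}f(X_s)\,\rd s\Bigr).
\]
By stationarity and \eqref{eq:dirichlet}, the relative entropy $\mathbb E_{\mathbb Q}[\log(\rd\mathbb Q/\rd\mathbb P)]$ equals $tQ(gf)/Z$.

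Let $E=E_t\cap\{X_0\in S\}$. Lemma~\ref{lem:FK} gives $\mathbb P(E)\leq2\eta=\ee^{-1/\delta}$. The entropy inequality $\mathbb E_{\mathbb Q}[\Phi]\leq\mathbb E_{\mathbb Q}[\log(\rd\mathbb Q/\rd\mathbb P)]+\log\mathbb E_{\mathbb P}[\ee^\Phi]$, applied to $\Phi=\mathbf 1_E/\delta$, yields:
\[
\mathbb Q(E)\leq\delta\bigl(tQ(gf)/Z+\log2\bigr).
\]
If $X_0\in S$, then either $E$ occurs, or $X_t\in B$, or the event of Lemma~\ref{lem:rev} occurs. Therefore:
\[
m(S)\leq m(B)+2\delta+\delta\,tQ(gf)/Z.
\]
We multiply by $Z$ and let $\xi$ go to $0$. In the limit, $gf=-w_t$ and $w_t^2\mu\leq f^2\pi\leq2w_t^2\mu$. Using $\abs{w_t}\leq g$ and \eqref{eq:H}, we get:
\[
\int_Sw_t^2\,\rd\mu\leq2\int_Bg^2\,\rd\mu+8\delta N(t)+\delta\,tQ(w_t).
\]

\emph{Step 2: the differential inequality.} On $S$, we have $v_t\leq1/2$ and so $H(w_t)\leq2w_t^2$. On $B$, we use $H(w_t)\leq H(-g)\leq g^2$. On the rest of $D$, we have $2\delta t\,\Gamma v_t\geq2\delta\eta\,\gamma gt\geq1$. Adding the three contributions gives:
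\[
N\leq5\int_Bg^2\,\rd\mu+16\delta N+2\delta t\Bigl(Q(w_t)+\int\Gamma v_t\,H(w_t)\,\rd\mu\Bigr).
\]
By \eqref{eq:diss}, the last parenthesis is at most $-N'$. With $\delta=1/26$, this reads:
\begin{equation}\label{eq:B}
tN'+5N\leq65\int_Bg^2\,\rd\mu.
\end{equation}

\emph{Step 3: the set $B$.} Let $M=\max(2/\varepsilon,1/(2\delta\eta))$ and $z=\gamma gt$. Since $V\geq\gamma g/2$, we have on $B\cap\{u_0>0\}$:
\[
z\leq M\Bigl(1+\log^+\frac z{u_0\gamma t}\Bigr)\leq M\Bigl(1+\log^+\frac1{u_0\gamma t}\Bigr)+\frac{z+M^2}2,
\]
where we used $\log^+z\leq\sqrt z$. Together with $g\leq1$, this gives $g\leq3M^2\omega_t$. The same bound holds where $u_0=0$, since $\omega_t=1$ there. The result now follows from \eqref{eq:B}, \eqref{eq:ode} and \eqref{eq:H}.
\end{proof}

\subsection{Removing the bounds}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{th:main}~\ref{it:rate}]
Let $(A_n)$ be any exhaustion, and let $g_n$ be the maximal equilibrium of the model restricted to $A_n$. The sequence $(g_n)$ increases to an equilibrium $g_\infty\leq g^*$. Since $\phi^n_t(u_0\wedge g_n)\leq\phi^n_t(u_0)\leq\phi^n_t(1)$, Propositions~\ref{prop:above} and~\ref{prop:below} give, with an absolute constant $C_2$:
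\begin{equation}\label{eq:rate-n}
\norm{\phi^n_t(u_0)-g_n}_2\leq C_2\norm{\omega(\gamma t,u_0)}_2.
\end{equation}
By dominated convergence, the same bound holds for $\phi_t(u_0)-g_\infty$. In particular, $\phi_t(1)$ tends to $g_\infty$ in $L^2(\mu)$. Proposition~\ref{prop:comp} gives $g^*\leq\phi_t(1)$ a.e., and therefore:
\begin{equation}\label{eq:gn}
g_n\uparrow g^*\quad\text{and}\quad\phi_t(1)\downarrow g^*\qquad\text{a.e.}
\end{equation}
By minimality and Proposition~\ref{prop:comp}, every solution satisfies $\phi_t(u_0)\leq u_t\leq\phi_t(1)$ a.e. As $\omega(\gamma t,1)\leq\omega(\gamma t,u_0)$, we obtain \eqref{eq:rate} with $C=2C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}~\ref{it:thr}]
If $g^*=0$ a.e., then Lemma~\ref{lem:Q} gives $\langle f,Tf\rangle\leq\langle f,\gamma f\rangle$ for $f\in\Delta$ vanishing outside $A_n$. So $R_0\leq1$ by monotone convergence. If $\int g^*\,\rd\mu>0$, then $Tg^*=\gamma g^*/(1-g^*)$ shows that $\langle g^*,Tg^*\rangle$ exceeds the finite positive number $\langle g^*,\gamma g^*\rangle$. So $R_0>1$.

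By \eqref{eq:gn}, every solution satisfies $\limsup_{t\to\infty}u_t\leq g^*$ a.e. It remains to prove that $\liminf_{t\to\infty}u_t\geq g^*$ a.e.\ when $u_0$ is spreading. By Proposition~\ref{prop:comp}, we may restart at time $1$ and assume $u_0>0$ a.e. Choose an exhaustion such that $u_0\geq1/n$ a.e.\ on $A_n$. Applied to the model restricted to $A_n$, the bound \eqref{eq:rate-n} gives $\norm{\phi^n_t(u_0)-g_n}_2=O(1/t)$ for fixed $n$. For a.e.\ $x$, the function $t\mapsto\phi^n_t(u_0)(x)-g_n(x)$ is thus square-integrable on $\mathbb R_+$. It is also Lipschitz, so it tends to $0$. Hence $\liminf_{t\to\infty}u_t\geq g_n$ a.e., and we conclude with \eqref{eq:gn}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{th:main}~\ref{it:opt}]
Fix $s>0$ and $a\in[0,1]$, and write $\omega=\omega(s,a)$. For $R\geq1$ and $G=1-1/R$, let $U$ solve the one-group equation $U'=RU(G-U)$ with $U(0)=a$. We choose $R=R(s,a)$ so that $\abs{U(s)-G}\geq\omega/91$.

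If $a\geq\omega/8$, take $R=1$. The inequality $\omega s\leq1+\log^+(8/(\omega s))$ forces $\omega s\leq3$. Thus $U(s)=(1/a+s)^{-1}\geq\omega/11$.

If $a<\omega/8$, take $G=\omega/4$, so that $RG\leq\omega$. Then:
\[
\frac{U(s)}{G-U(s)}=\frac a{G-a}\,\ee^{RGs}\leq\frac{8a}\omega\,\ee^{\omega s}\leq8\ee.
\]
The last inequality is clear if $\omega s\leq1$ or $a=0$. Otherwise it follows from $\ee^{\omega s}\leq\ee/(as)$. Thus $G-U(s)\geq G/(1+8\ee)\geq\omega/91$.

Now let $\kappa_0(x,\rd y)=R(\gamma(x)t,u_0(x))\,\gamma(x)\,\delta_x(\rd y)$. For this kernel the equations decouple, and $\abs{u_t-g^*}\geq\omega(\gamma t,u_0)/91$ everywhere. For $\varepsilon>0$, the kernel $\kappa_0(x,\rd y)+\varepsilon\mu(\rd y)$ satisfies Assumptions~\ref{A:sym} and~\ref{A:conn}. As $\varepsilon\downarrow0$, its minimal solution decreases to the unique solution for $\kappa_0$. Its maximal equilibrium decreases to an equilibrium of $\kappa_0$ which dominates the maximal one, hence equals it. By dominated convergence, a small enough $\varepsilon$ gives the result.
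\end{proof}

\section{The exact constant for the decay}\label{sec:L3}

We prove \eqref{eq:L3}. The case of equality is immediate, and the statement for $p>3$ follows from Example~\ref{ex:p}. After a time change, we may assume $\gamma_0=1$. By Section~\ref{sec:limit}, it is enough to consider a bounded model and $u_0=1$.

\subsection{Reduction to a pointwise inequality}
Let $m=(1-g)\mu$, $\tilde Tf=T((1-g)f)$ and $L=\gamma-\tilde T$. The operator $L$ is symmetric for $m$, and by Lemma~\ref{lem:Q}:
\[
\int f\,Lf\,\rd m=Q((1-g)f)\geq0.
\]
By \eqref{eq:w}, the function $v=(u-g)/(1-g)$ solves $v'=(1-v)\tilde Tv-\Gamma v$ with $v_0=1$. We have $\Gamma v\geq\gamma v(1-v)+v^2$. Lemma~\ref{lem:comp}, applied to $\tilde T$, gives $0\leq v\leq z$, where:
\begin{equation}\label{eq:z}
z'=-(1-z)Lz-z^2,\qquad z_0=1.
\end{equation}
Since $(1-z)'=1+(Lz-1-z)(1-z)$, the ratio $(1-z_t(x))/t$ lies between two positive constants on bounded time intervals. Set:
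\[
a=\frac1{1+t},\qquad b=t(1+t),\qquad\zeta=\frac za,\qquad\Lambda=\frac{b\,(bz)'\,(z'+z^2)}{1-z}\cdot
\]
By \eqref{eq:z}, we have $\Lambda=-(bz)'\,L(bz)$. As $L$ is symmetric and $b(0)=0$, we get:
\begin{equation}\label{eq:action}
\int_\Omega\int_0^t\Lambda\,\rd s\,\rd m=-\frac{b^2}2\int z_t\,Lz_t\,\rd m\leq0.
\end{equation}
Lemma~\ref{lem:calib} below then gives $\int\zeta_t^3\,\rd m\leq m(\Omega)$. Therefore $\int(u_t-g)^3\,\rd\mu\leq\int z_t^3\,\rd m\leq a^3\mu(\Omega)$, which proves \eqref{eq:L3}.

\subsection{Proof of the pointwise inequality}

\begin{lemma}\label{lem:calib}
At every point of $\Omega$ and for all $t>0$, we have $\int_0^t\Lambda\,\rd s\geq(1+t)(\zeta_t^3-1)/3$.
\end{lemma}

\begin{proof}
We bound $\Lambda$ from below by an exact derivative. Define:
\[
\Psi(t,z)=\int_a^z\frac{b^2s^2+bs}{1-s}\,\rd s,\qquad P(t,z)=\frac{bb'z^3-t^2z^2}{1-z}-\partial_t\Psi(t,z).
\]
Using $b'=1+2t$ and $bz'+tz=t\zeta'$, we find along the trajectory:
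\begin{equation}\label{eq:square}
\Lambda-\frac{\rd}{\rd t}\Psi(t,z_t)=\frac{(t\zeta')^2}{1-z}+P(t,z).
\end{equation}
We have $\partial_t\Psi=1+\int_a^z(2bb's^2+b's)(1-s)^{-1}\,\rd s$. This gives:
\[
P(t,a)=0\quad\text{and}\quad\partial_zP=(1+2b)\,\frac{z\,(\zeta-1)}{(1-z)^2}\cdot
\]
Since $(1+2b)a^2\geq1$, it follows that:
\[
P\geq\int_1^\zeta s(s-1)\,\rd s=\frac{(\zeta-1)^2(2\zeta+1)}6\geq\frac{(\zeta-1)^2}6\cdot
\]
Let $c=(1-a)^2/6$. Then $c'=a^2(1-a)/3$ and $c/t=a(1-a)/6$, so that $c'+c^2/t^2\leq1/6$. Hence:
\[
\bigl(c\,(\zeta-1)^2\bigr)'\leq(t\zeta')^2+\Bigl(c'+\frac{c^2}{t^2}\Bigr)(\zeta-1)^2\leq(t\zeta')^2+P.
\]
By \eqref{eq:square}, $\Lambda$ dominates the time derivative of $\Psi(t,z_t)+c\,(\zeta_t-1)^2$. This quantity tends to $0$ as $t\downarrow0$, because $\abs\Psi\leq(b^2+b)\abs{\log((1-z)/(1-a))}$ and the logarithm stays bounded.

It thus remains to check that, for fixed $t$, the function:
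\[
\Xi(\zeta)=\Psi(t,a\zeta)+c\,(\zeta-1)^2-\frac{1+t}3\,(\zeta^3-1)
\]
is non-negative on $[0,1/a)$. We have $\Xi(1)=0$ and:
\[
\partial_\zeta\Xi=(\zeta-1)\left[\frac{\zeta\,(\zeta-(1-a))}{1-a\zeta}+\frac{(1-a)^2}3\right].
\]
The bracket is non-negative for $\zeta\geq1-a$. For $\zeta<1-a$, the numerator of the first fraction is at least $-(1-a)^2/4$ and its denominator is at least $3/4$, so the bracket is again non-negative. Thus $\Xi$ is minimal at $\zeta=1$.
\end{proof}

\section{Directed kernels with a density}\label{sec:dir}

Assumptions~\ref{A:conn} and~\ref{A:DDZ} are in force, and we prove Theorem~\ref{th:dir}. The degree is now bounded, so solutions are unique. Write $g=g^*$. Equation \eqref{eq:w} does not require symmetry and is still valid. We use two facts from \cite{DDZ}.
\begin{enumerate}[(a)]
\item If $R_0\leq1$, then $g=0$. If $R_0>1$ and $\int u_0\,\rd\mu>0$, there is a solution $y$, non-decreasing in time, with $y_0>0$ a.e.\ and $y_t\leq g\wedge u_{t+2}$ for all $t\geq0$. See Theorem~1.5, Lemma~4.10 and the proof of Theorem~4.14 there.
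\item The operator $f\mapsto(1-g)T(f/\gamma)$ has a left eigenvector $\psi\in L^q(\mu)$, positive a.e., associated with its spectral radius $r$. See Lemma~3.4 there.
\end{enumerate}

\subsection{The upper bounds}
Fact (b) means that $\int\psi(1-g)Tf\,\rd\mu=r\int\psi\gamma f\,\rd\mu$ for $f\in\mathscr L^\infty$. Taking $f=g$ when $R_0>1$, we see that $r=\min(R_0,1)$. Every solution $v$ thus satisfies:
\begin{equation}\label{eq:psi}
\frac{\rd}{\rd t}\int\psi v\,\rd\mu=\int\psi\,(g-v)\,Tv\,\rd\mu-(1-r)\int\psi\gamma v\,\rd\mu.
\end{equation}
By (a), it is enough to treat $v_t=\phi_t(1)$ and, when $R_0>1$, $v=y$. In both cases, $v-g$ has constant sign and $w=\abs{v-g}$ is non-increasing in time.

We first reduce the supremum norm to an integral. Let $\chi$ be measurable and positive a.e., and let $\mathsf k(x,\cdot)=k(x,\cdot)/\gamma$. For $M>0$, we have:
\[
\mu\bigl(\mathsf k(x,\cdot)>M\chi\bigr)\leq\mu(\chi<M^{-1/2})+M^{-1/2}\norm{\mathsf k(x,\cdot)}_1,
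\]
which tends to $0$ uniformly in $x$ as $M\to\infty$. By H\"older's inequality and Assumption~\ref{A:DDZ}, we can choose $M$ such that, for all bounded $f\geq0$:
\[
Tf\leq M\int\chi\gamma f\,\rd\mu+\tfrac12\norm{\gamma f}_\infty.
\]
Let $W_t=\int_0^tw_s\,\rd s\geq tw_t$. Equation \eqref{eq:w} gives $w'\leq Tw-\gamma w$, so that $\gamma W_t\leq1+TW_t$. Hence:
\begin{equation}\label{eq:sup}
t\,\norm{\gamma w_t}_\infty\leq\norm{\gamma W_t}_\infty\leq2+2M\int_0^tI(s)\,\rd s,\quad\text{where }I(s)=\int\chi\gamma w_s\,\rd\mu.
\end{equation}

If $R_0<1$, take $\chi=\psi$. Then \eqref{eq:psi} shows that $I$ is integrable on $\mathbb R_+$.

If $R_0>1$, take $\chi=\psi y_0$. Since $v_t\geq y_0$ and $F(y_0)\geq0$, we have $Tv_t\geq\gamma y_0$. By \eqref{eq:psi}, $I$ is at most the absolute value of the derivative of the bounded monotone function $\int\psi v\,\rd\mu$. So $I$ is again integrable. In these two cases, \eqref{eq:sup} gives the rate $O(1/t)$.

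If $R_0=1$, take $\chi=\psi$. Here $w=v$. Using $Tv\geq v'+\gamma v$ in \eqref{eq:psi}, we get:
\[
\frac{\rd}{\rd t}\int\psi\Bigl(v+\frac{v^2}2\Bigr)\rd\mu\leq-\int\psi\gamma v^2\,\rd\mu\leq-\frac{I^2}{\int\psi\gamma\,\rd\mu}\cdot
\]
So $I$ is square-integrable on $\mathbb R_+$, and $\int_0^tI(s)\,\rd s=o(\sqrt t)$. Now \eqref{eq:sup} gives the rate $o(1/\sqrt t)$.

\subsection{The lower bounds}
Let $\Omega=\mathbb N^*$, $\mu(\{i\})=2^{-i}$ and $\gamma(i)=1/t_i$, where $1\leq t_i\to\infty$. Let $\lambda$ be the probability measure proportional to $\gamma\mu$, and take $\kappa(x,\rd y)=R\,\gamma(x)\lambda(\rd y)$ with $R>0$. Assumptions~\ref{A:conn} and~\ref{A:DDZ} hold, $R_0=R$ and $g=(1-1/R)^+$. Start from $u_0=1$. By \eqref{eq:w}, we have:
\[
u_t-g\geq(1-g)\,\ee^{-\gamma t/(1-g)}.
\]
Evaluating at time $t_i$ and feature $i$ shows that $t\norm{\gamma(u_t-g)}_\infty$ does not tend to $0$.

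Now let $R=1$ and $\theta_t=\int u_t\,\rd\lambda$, which tends to $0$. Since $u'\leq0$, we have $u_t\geq\theta_t/(1+\theta_t)$ everywhere. Moreover, $u_{t_i}(i)\geq1/\ee$. For large $i$, we deduce:
\[
\theta_{t_i}^2\geq\int\Bigl(u_{t_i}-\frac{\theta_{t_i}}{1+\theta_{t_i}}\Bigr)\rd\lambda\geq\frac{\lambda(\{i\})}4\geq\frac{2^{-i}}{4t_i}\cdot
\]
Given a positive function $\varepsilon$ tending to $0$, choose $t_i$ with $\varepsilon(t_i)\leq2^{-i}$. As $\norm{\gamma u_t}_\infty\geq\theta_t\int\gamma\,\rd\mu$, the ratio $\sqrt t\,\norm{\gamma u_t}_\infty/\varepsilon(t)$ is unbounded. This ends the proof of Theorem~\ref{th:dir}.

\section{Counter-examples}\label{sec:ex}

The first two examples use $\gamma=1$ and $\kappa(x,\rd y)=\varphi(x)\varphi(y)\mu(\rd y)/M$, with $\varphi$ positive and integrable and $M>0$. For a function of time $\theta\geq0$, a direct computation shows that $\varphi\theta/(1+\varphi\theta)$ is a subsolution provided that:
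\begin{equation}\label{eq:rank1}
\theta'\leq(1+\varphi\theta)(\Theta-\theta),\quad\text{where }\Theta=\frac1M\int\frac{\varphi^2\theta}{1+\varphi\theta}\,\rd\mu.
\end{equation}

\begin{example}[The exponent $3$ is the largest]\label{ex:p}
Let $\varphi=n$ on a set of measure $n^{-3}$ and $\varphi=1$ elsewhere. Take $M=\int\varphi^2\,\rd\mu$, so that $R_0=1$ and $g^*=0$. We have $\Theta-\theta\geq-\theta^2\int\varphi^3\,\rd\mu\geq-2\theta^2$. Hence $\theta_t=1/(n+4t)$ satisfies \eqref{eq:rank1}. At time $n$, the solution started from $1$ is therefore at least $1/6$ on $\{\varphi=n\}$. This gives $\norm{u_n}_p\geq n^{-3/p}/6$.
\end{example}

\begin{example}[An outbreak from the zero initial condition]\label{ex:zero}
Let $\Omega=(0,1]$ with the Lebesgue measure, $\varphi(x)=x^{-2/3}$ and $M=1$. For $\theta\leq1$, we have $\Theta\geq\frac12\int_{\{\varphi\theta\geq1\}}\varphi\,\rd\mu=\frac32\sqrt\theta$. Hence $\theta_t=\min(t/4,1)^2$ satisfies \eqref{eq:rank1}. By Proposition~\ref{prop:comp}, $\phi_t(\varepsilon)\geq\varphi\theta_t/(1+\varphi\theta_t)$ a.e.\ for every constant $\varepsilon\in(0,1]$. As $\varepsilon\downarrow0$, these solutions decrease to a solution started from $0$ which is positive a.e.\ for $t>0$. So the condition $\int u_0\,\rd\mu>0$ cannot be dropped from Theorem~\ref{th:main}~\ref{it:wp}.
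\end{example}

\begin{example}[Symmetry is needed for a uniform rate]\label{ex:cycle}
Let $\Omega=\{1,\dots,n\}$ with the uniform measure and $\gamma=1$. Consider the directed cycle $\kappa(1,\cdot)=2^{-n}\delta_n$ and $\kappa(i,\cdot)=2\delta_{i-1}$ for $i\geq2$. It satisfies Assumptions~\ref{A:conn} and~\ref{A:DDZ} with $R_0=2^{-1/n}<1$, so $g^*=0$. Start from $u_0=1$ and let $w=(1/2-u)^+$. Then $w(1)\leq1/2$ and $w'(i)\leq w(i-1)$ for $i\geq2$. Hence $w_t(i)\leq t^{i-1}/(2(i-1)!)$, and $\int u_t\,\rd\mu\geq1/2-\ee^t/(2n)$. At any fixed time, this lower bound tends to $1/2$ as $n\to\infty$.
\end{example}

\begin{example}[Integrability of $\gamma$ is needed for the threshold]
Let $\Omega$ be the $3$-regular tree and $\mu$ a probability measure charging every vertex. Set $\gamma(x)=1/\mu(\{x\})$ and $\kappa(x,\cdot)=\beta\gamma(x)\sum_{y\sim x}\delta_y$. Then $\nu$ is symmetric and connected. The adjacency operator of the tree has norm $2\sqrt2$ on $\ell^2$, so \eqref{eq:R0} gives $R_0=2\sqrt2\,\beta$. For $1/3<\beta<1/(2\sqrt2)$, we have $R_0<1$, yet the positive constant $1-1/(3\beta)$ is an equilibrium.
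\end{example}

\end{document}
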